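\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{inftheorem}{Informal Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\est}{\mathrm{est}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\figurename}{Algorithm}

\title{The Query Complexity of Testing Sumsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
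A set $S\subseteq\F_2^n$ is a \emph{sumset} if $S=A+A$ for some $A$. Chen, Nadimpalli, Randolph, Servedio and Zamir proved that distinguishing sumsets from sets that are far from every sumset takes $\Omega(2^{n/2})$ membership queries. They asked whether this bound can be raised, whether $o(2^n)$ queries suffice, and whether every far set has a certificate of size roughly $2^{n/2}$.

We answer all three questions. Our main result is that for an absolute constant $\eps_0>0$, every $\eps_0$-tester makes at least $2^{n-O(\sqrt n)}$ queries, even if it is adaptive and has two-sided error. The same bound holds for the size of certificates. On the other hand, for every fixed $\eps>0$ we give a nonadaptive $\eps$-tester that reads only an $O((\log n)^{3/2}/\sqrt n)$ fraction of its input. The tester builds on the implicit simulation of sumsets introduced by De, Nadimpalli and Servedio.
\end{abstract}

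\section{Introduction}

Many kinds of additive structure in a subset of $\F_2^n$ can be detected from a few of its membership bits. Linearity \cite{BLR93} and triangle-freeness \cite{Gre05,FL17} are the standard examples: both can be tested with a number of queries that does not grow with $n$. This paper concerns the \emph{sumset} $A+A:=\{a+a':a,a'\in A\}$, whose sublinear-query study has taken two directions.

\begin{enumerate}
\item In the \emph{forward} direction, one has an oracle for $A$ and wants to know about $A+A$. De, Nadimpalli and Servedio \cite{DNS22} showed that after a sparse part of $A$ is discarded, the sumset of the remainder is close to a set with a short description. They used this to simulate an oracle for that sumset, and to estimate its size, with constantly many queries.

\item In the \emph{inverse} direction, one has an oracle for $S$ and wants to know whether $S=A+A$ for some $A$. Chen, Nadimpalli, Randolph, Servedio and Zamir \cite{CNRSZ24} introduced the property testing version of this problem and proved a lower bound of $\Omega(2^{n/2})$ queries.
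\end{enumerate}

We carry the approach of the first direction over to the second, and determine the query complexity of the inverse problem up to a factor of $2^{O(\sqrt n)}$ for every small constant distance.

\subsection{The Question We Consider}

Write $\Vol(S):=|S|/2^n$ and $\dist(S,S'):=\Vol(S\triangle S')$. Call $S$ \emph{$\eps$-far} if $\dist(S,A+A)\ge\eps$ for every $A\subseteq\F_2^n$.

\begin{quote}
\textbf{Sumset testing:} Given a membership oracle for $S\subseteq\F_2^n$ and $\eps>0$, accept with probability at least $2/3$ if $S$ is a sumset, and reject with probability at least $2/3$ if $S$ is $\eps$-far.
\end{quote}

A \emph{$0$-certificate} for $S$ is a set $Q\subseteq\F_2^n$ such that no sumset agrees with $S$ on all of $Q$. The following questions are raised in Section~1.3 of \cite{CNRSZ24}.

\begin{enumerate}
\item[(Q1)] Can the $\Omega(2^{n/2})$ lower bound for sumset testing be strengthened?
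\item[(Q2)] Is there a tester that makes $o(2^n)$ queries?
\item[(Q3)] Does every $\eps$-far set have a $0$-certificate of size $2^{n/2}\cdot\mathrm{poly}(n,1/\eps)$?
\end{enumerate}

The authors of \cite{CNRSZ24} single out the first two as the ``perhaps most compelling'' direction, and suggest that the true complexity may be closer to $2^{n/2}$ than to $2^n$. To our knowledge, $\Omega(2^{n/2})$ and the trivial $2^n$ have remained the best bounds.

\subsection{Motivation}

Recognizing sumsets is Problem~4.11 in the list of Croot and Lev \cite{CL07}. Its testing version asks how local the obstructions to being a sumset are. There was good evidence for the threshold $2^{n/2}$. Up to polynomial factors, that many queries suffice to test whether one set is a shift of another, and to refute an arbitrary set that has been perturbed by random noise \cite{CNRSZ24}. Our results show that worst-case sets behave differently.

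\subsection{Our Main Results}

\begin{inftheorem}
For every sufficiently small constant $\eps>0$, the query complexity $q_\eps(n)$ of sumset testing satisfies
\[
2^{n-O(\sqrt n)}\ \le\ q_\eps(n)\ \le\ O_\eps\!\left(\frac{(\log n)^{3/2}}{\sqrt n}\right)\cdot 2^n .
\]
Moreover, some $\eps$-far set has no $0$-certificate smaller than $2^{n-O(\sqrt n)}$.
\end{inftheorem}

Thus the answers to (Q1) and (Q2) are yes, the answer to (Q3) is no, and $q_\eps(n)=2^{(1-o(1))n}$. The formal statements are Theorems~\ref{thm:upper} and~\ref{thm:lower}. The upper bound holds for every $\eps$; it bounds queries and not running time. The constant $\eps$ in the lower bound is absolute, but is far smaller than the one in \cite{CNRSZ24}.

\subsection{Technical Overview}

\subsubsection{An Overview of the Tester}

We take two ideas from \cite{DNS22}. The first is a decomposition. By Green's regularity lemma \cite{Gre05}, every $A$ consists of a sparse part $C$ and a part $A'$ that is dense and quasirandom in a union $D$ of cosets. The sumset $A'+A'$ then nearly fills $D+D$, so it hardly depends on the details of $A'$. The second idea is implicit access. Instead of computing an object, one defines a local oracle for each value of a short advice string, and then selects among these oracles by sampling.

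In our problem $A$ is unknown, so the pair $(C,D)$ becomes the advice. The sparse part can no longer be discarded, because $A'+C$ may account for much of $S$. However, once $C$ is known there is a natural guess for $A'$: keep $y\in D$ whenever $y+C\subseteq S$. A first random sample lets us learn a region of $S$ outside which each relevant translate $y+C$ has few points. This turns the guess into a local oracle for a set that is close to a sumset. A second sample compares all of these oracles with $S$ at once.

The last step is a union bound over the advice, so the sparser $C$ is, the better. We prove a version of the decomposition in which $C$ is exponentially sparse, by using the removal lemma of Fox and Lov\'asz \cite{FL17} in place of regularity.

\subsubsection{Hiding Many Shifts at Constant Distance}

The lower bound of \cite{CNRSZ24} hides one shift, which a birthday collision reveals. We hide $\Theta(\sqrt n)$ shifts. Take a table whose columns are random words of a linear code with large dual distance, and shift each row by its own secret vector. The table looks uniformly random until $\Omega(\sqrt n)$ queries land in the same original column.

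The difficulty is to encode such a table in a sumset while losing only a constant factor in distance, although the number of rows grows. We do this in two steps. First we show that one sumset can express a bounded system of equations $X_i+X_j=S_{ij}$. This uses the distinction between dense and sparse cosets again: dense parts fill whole cosets and so erase the sums that must stay hidden, and they also restrict where every other part can lie. Then we describe shifted code tables by fourteen such equations. One of them displays the table. The other thirteen do not depend on the secret, and they force every approximate solution to use a single shift for almost every row.

\subsection{Related Work}

The closest work is \cite{CNRSZ24}, from which we take the use of hidden shifts and of random cosets. Alon and Zamir \cite{AZ24} counted the sumsets in $\F_2^n$, and Alon, Granville and Ubis \cite{AGU10} studied the analogous count in prime fields. Abboud, Fischer, Safier and Wallheimer \cite{AFSW25} proved that exact sumset recognition is NP-complete. Their reduction also fixes the positions of parts of $A$ and masks unwanted sums. Our gadgets must in addition survive a constant fraction of errors.

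Ellenberg \cite{Ell17} showed that $A+A=A+C$ for an exponentially sparse $C\subseteq A$. Proposition~\ref{prop:decomp} is in the same spirit, but also supplies a container for the rest of $A$, using the greedy method of Kleitman and Winston \cite{KW82}. Our learning step is an Occam argument \cite{BEHW87}. Dual distance is a standard source of testing lower bounds (see \cite{BHR05}), and one of our gadgets is the dictator test of \cite{PRS02}.

\section{Preliminaries}

Throughout, $N:=2^n$, logarithms are to base $2$, and $n$ is sufficiently large. Volumes and distances are normalized by the size of the ambient space, which will be clear from context. We write $e_j$ for a unit vector and $|x|$ for Hamming weight. In characteristic $2$, translating $A$ does not change $A+A$.

Let $h$ be the binary entropy function. An $M$-element set has at most $2^{h(\beta)M}$ subsets of size $\beta M$. For $\beta\le1/2$ the same bound holds for subsets of size at most $\beta M$.

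\subsection{Arithmetic Removal}

\begin{theorem}[Fox--Lov\'asz \cite{FL17}]\label{thm:removal}
There is an absolute constant $c_0>0$ with the following property. If $X_1,X_2,X_3\subseteq\F_2^n$ and at most $\delta N^2$ triples in $X_1\times X_2\times X_3$ sum to zero, then one can delete $O(\delta^{c_0}N)$ elements from each $X_i$ so that no such triple remains.
\end{theorem}

\subsection{Sets That Are Far from Their Shifts}

\begin{fact}\label{fact:quad}
For each $d\ge1$ there is a set $T_d\subseteq\F_2^d$ with $\Vol((T_d+a)\setminus T_d)\ge1/4$ for all $a\ne0$. If $d$ is odd, then also $T_d+e_d$ is the complement of $T_d$, and $\Vol(T_d\cap(T_d+a))\le1/4$ for all $a\neq0$.
\end{fact}

\begin{proof}
Let $f(z):=\sum_{k\le d/2}z_{2k-1}z_{2k}$, plus $z_d$ if $d$ is odd, and put $T_d:=f^{-1}(1)$. For $a\ne0$ the function $f(z)+f(z+a)$ is affine and not identically zero. Hence $T_d\triangle(T_d+a)$ has volume at least $1/2$, and half of it lies outside $T_d$. For odd $d$ we have $f(z+e_d)=f(z)+1$, so $\Vol(T_d)=1/2$ and the remaining claims follow.
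\end{proof}

\subsection{Local Oracles}

\begin{definition}
A \emph{$w$-local oracle} $\calO$ assigns to each $x\in\F_2^n$ a set $Q_x\ni x$ of at most $w$ points and a Boolean function $o_x$ on the subsets of $Q_x$, in such a way that every point lies in at most $w$ of the sets $Q_x$. For $S\subseteq\F_2^n$ we put $\calO^S:=\{x:o_x(S\cap Q_x)=1\}$.
\end{definition}

A \emph{$\rho$-sample} is a random set that contains each point of $\F_2^n$ independently with probability $\rho$. A sample can be used to evaluate an oracle that played no part in choosing it.

\begin{lemma}\label{lem:estimate}
Fix $S$ and a $w$-local oracle $\calO$, and let $R$ be a $\rho$-sample. The number
\[
\est(\calO,R):=\frac1N\sum_{x:\,Q_x\subseteq R}\rho^{-|Q_x|}\cdot\mathbf 1[x\in S\triangle\calO^S]
\]
can be computed by querying $S$ on $R$, and for every $\theta>0$,
\[
\Pr\big[\,|\est(\calO,R)-\dist(S,\calO^S)|>\theta\,\big]\le2\exp(-2\theta^2\rho^{2w}N/w^2).
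\]
\end{lemma}

\begin{proof}
The term for $x$ depends only on $S\cap Q_x$, and the expectation of $\est(\calO,R)$ is $\dist(S,\calO^S)$. Adding one point to $R$ changes at most $w$ terms, and so changes the estimate by at most $w\rho^{-w}/N$. McDiarmid's inequality \cite{McD89} states that a function of $N$ independent variables with differences bounded by $\Delta$ deviates from its mean by more than $\theta$ with probability at most $2\exp(-2\theta^2/(N\Delta^2))$. This gives the claim.
\end{proof}

\section{A Sublinear-Query Tester via Implicit Sumsets}

This section answers (Q2).

\begin{theorem}[Upper bound]\label{thm:upper}
There is a nonadaptive algorithm for sumset testing that errs with probability $o(1)$ and makes
$O\big(\eps^{-3/2}(\log n)^{3/2}\,2^n/\sqrt n\big)$ queries.
\end{theorem}

Section~\ref{sec:decomp} constructs the advice. Section~\ref{sec:simulate} turns each piece of advice into a local oracle, and Section~\ref{sec:tester} assembles the tester.

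\subsection{Splitting an Arbitrary Set into a Sparse Part and a Contained Part}\label{sec:decomp}

\begin{proposition}\label{prop:decomp}
There are an absolute constant $c\in(0,1)$ and a family $\calF$ of at most $2^{N^{1-c}}$ pairs $(C,D)$ of subsets of $\F_2^n$ such that:
\begin{enumerate}
\item every $(C,D)\in\calF$ satisfies $|(D+D)\setminus(C+C)|\le N^{1-c}$; and
\item for every $A\subseteq\F_2^n$, some $(C,D)\in\calF$ satisfies $C\subseteq A\subseteq C\cup D$.
\end{enumerate}
\end{proposition}

\begin{proof}
We construct one pair for each $A$, and let $\calF$ consist of the pairs obtained. Put $\delta:=N^{-1/4}$.

\emph{Popular sums.} Call $x$ popular if $|A\cap(A+x)|\ge\delta^3N=N^{1/4}$. Let $C_1$ contain each element of $A$ independently with probability $N^{-1/10}$. A popular $x$ has at least $N^{1/4}/2$ disjoint representations $\{a,a+x\}\subseteq A$, so it lies outside $C_1+C_1$ with probability at most $\exp(-N^{1/20}/2)$. By a union bound and Markov's inequality, we may fix $C_1\subseteq A$ of size at most $2N^{9/10}$ whose sumset contains every popular point.

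Let $T$ be the complement of $C_1+C_1$. At most $\delta^3N^2$ pairs in $A\times A$ have their sum in $T$. Hence the set
\[
A^\circ:=\{a\in A:|(a+T)\cap A|\le\delta^2N\}
\]
omits at most $\delta N$ elements of $A$.

\emph{A container.} Start with $C_2=\emptyset$ and $D_1=\F_2^n$. While some $a\in A^\circ$ has $|(a+T)\cap D_1|>\delta N$, add $a$ to $C_2$ and delete $a+T$ from $D_1$. There are at most $1/\delta$ steps, and each deletes at most $\delta^2N$ elements of $A$. At the end put
\[
D_2:=\{y\in D_1:|(y+T)\cap D_1|\le\delta N\}.
\]
By the stopping rule $A^\circ\cap D_1\subseteq D_2$, so $|A\setminus D_2|\le2\delta N$. Both $T$ and $D_2$ are determined by $(C_1,C_2)$.

\emph{Removal.} At most $\delta N^2$ triples in $D_2\times D_2\times T$ sum to zero. Apply Theorem~\ref{thm:removal}, choosing the deletions by a fixed rule that depends only on $(D_2,T)$. Let $D$ consist of the points that survive in both copies of $D_2$. Then $|D_2\setminus D|$ and $|(D+D)\cap T|$ are both $O(\delta^{c_0}N)$. Finally put $C:=C_1\cup(A\setminus D)$.

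Item~2 is clear, and $(D+D)\setminus(C+C)\subseteq(D+D)\cap T$. With $c':=\min(1/10,c_0/4)$, this last set and the sets $C_1,C_2,C$ all have size $O(N^{1-c'})$. Since $(C_1,C_2,C)$ determines the pair, $|\calF|\le2^{O(nN^{1-c'})}$. Taking $c:=c'/2$ completes the proof.
\end{proof}

\subsection{Simulating a Nearby Sumset}\label{sec:simulate}

We may assume that $\eps\ge n^{-1/3}$, since otherwise the bound in Theorem~\ref{thm:upper} allows us to read all of $S$. Set
\begin{equation}\label{eq:params}
\theta:=\frac\eps8,\qquad K:=\left\lfloor\sqrt{\frac{c\,\theta n}{8\log n}}\right\rfloor,\qquad w:=\frac{2K^2}{\theta},\qquad\rho:=\frac{2\ln(eK)}{\theta K}.
\end{equation}
Then $\rho=O(\eps^{-3/2}(\log n)^{3/2}/\sqrt n)$, so for the same reason we may assume that $\rho<1$. Note also that $N^{1-c}\le\theta N$.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.93\textwidth}
\textbf{Input:} A pair $(C,D)\in\calF$, a set $R$, and $S\cap R$

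\textbf{Output:} A local oracle $\calO$

\medskip
\textsc{Build-Oracle}$(C,D,R)$:
\begin{enumerate}
\item Set $B_0:=\emptyset$ and $Y:=C+C$.
\item While some $y\in D$ has $(y+C)\cap R\subseteq S$ and $|(y+C)\setminus Y|>K$, add the lexicographically first such $y$ to $B_0$, and add $y+C$ to $Y$.
\item Let $L:=\{y\in D:|(y+C)\setminus Y|\le K\}$.
\item Let $E$ be the set of points outside $Y$ that lie in $y+C$ for more than $K/\theta$ elements $y\in L$. For $y\in L$ put $\Gamma_y:=(y+C)\setminus(Y\cup E)$.
\item Output the oracle given by
\[
\calO^S:=Y\cup\bigcup\{\Gamma_y:y\in L,\ \Gamma_y\subseteq S\}.
\]
\end{enumerate}
\end{minipage}}
\caption{Implicitly constructing a set that is close to a sumset.}
\end{figure}

\begin{proposition}\label{prop:oracle}
The oracle $\calO$ returned by \textsc{Build-Oracle}$(C,D,R)$ has the following properties.
\begin{enumerate}
\item It is $w$-local.
\item The set $\calO^S$ is always within distance $2\theta$ of a sumset.
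\item If $S=A+A$ with $C\subseteq A\subseteq C\cup D$, and $R$ is a $\rho$-sample, then $\dist(S,\calO^S)\le3\theta$ with probability $1-o(1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For item~1, let $Q_x$ be the union of $\{x\}$ and all the sets $\Gamma_y$ that contain $x$. Membership of $x$ in $\calO^S$ is determined by $S\cap Q_x$, and $|Q_x|\le1+K^2/\theta\le w$. The relation $x'\in Q_x$ is symmetric, so each point lies in at most $w$ of these sets.

For the other items, put $E':=(D+D)\setminus(C+C)$. We have $|E'|\le\theta N$ by Proposition~\ref{prop:decomp}. We also have $|E|\le\theta N$, because $\sum_{y\in L}|(y+C)\setminus Y|\le KN$.

For item~2, let $B_1:=\{y\in L:\Gamma_y\subseteq S\}$ and $\widehat A:=C\cup B_0\cup B_1$. Since $Y=(C\cup B_0)+C$ and $B_0\cup B_1\subseteq D$,
\[
\calO^S\ \subseteq\ \widehat A+\widehat A\ \subseteq\ \calO^S\cup E\cup E'.
\]

For item~3, observe that every $y\in A\cap D$ has $y+C\subseteq S$. Since Step~2 has stopped, $y\in L$, and hence $y\in B_1$. Thus $A\subseteq\widehat A$, and the last display gives $S\setminus\calO^S\subseteq E\cup E'$.

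In the other direction, $\calO^S\setminus S=(B_0+C)\setminus S$. This set is disjoint from $R$, and $|B_0|\le N/K$. There are at most $(eK)^{N/K}=e^{\rho\theta N/2}$ sets $B$ of size at most $N/K$. For each of them with $|(B+C)\setminus S|>\theta N$, the sample misses $(B+C)\setminus S$ with probability at most $e^{-\rho\theta N}$. Therefore $|\calO^S\setminus S|\le\theta N$ except with probability $e^{-\rho\theta N/2}=o(1)$.
\end{proof}

\subsection{Checking All Oracles with One Sample}\label{sec:tester}

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.93\textwidth}
\textbf{Input:} Query access to $S\subseteq\F_2^n$, and $\eps>0$

\textbf{Output:} Accept or reject

\medskip
\textsc{Test-Sumset}$(S,\eps)$:
\begin{enumerate}
\item Draw independent $\rho$-samples $R$ and $R'$. Reject if $|R|+|R'|>4\rho N$. Otherwise query $S$ on $R\cup R'$.
\item For every $(C,D)\in\calF$, let $\calO_{C,D}:=\textsc{Build-Oracle}(C,D,R)$.
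\item Accept if and only if $\est(\calO_{C,D},R')\le4\theta$ for some $(C,D)\in\calF$.
\end{enumerate}
\end{minipage}}
\caption{A sumset tester.}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
\textsc{Test-Sumset} is nonadaptive and makes at most $4\rho N$ queries. By the Chernoff bound it rejects in Step~1 with probability $o(1)$.

Fix $R$, which fixes all the oracles. By \eqref{eq:params} we have $w\le cn/(4\log n)$ and $\rho\ge1/n$, so $\rho^{2w}\ge N^{-c/2}$. By Lemma~\ref{lem:estimate}, the probability over $R'$ that some estimate is off by more than $\theta$ is at most
\[
2^{N^{1-c}}\cdot2\exp\big(-2\theta^2N^{1-c/2}/n^2\big)=o(1).
\]
Suppose that all the estimates are accurate. If the tester accepts, then $S$ is within $5\theta$ of some $\calO_{C,D}^S$, and so within $7\theta<\eps$ of a sumset. Conversely, if $S=A+A$, take the pair that Proposition~\ref{prop:decomp} provides for $A$. By Proposition~\ref{prop:oracle}, with probability $1-o(1)$ its oracle is within $3\theta$ of $S$, and then the tester accepts.
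\end{proof}

\section{A Near-Linear Lower Bound}

We now answer (Q1) and (Q3).

\begin{theorem}[Main theorem]\label{thm:lower}
There are absolute constants $\eps_0>0$ and $c_1$ such that for all sufficiently large $n$:
\begin{enumerate}
\item every algorithm for sumset testing with $\eps=\eps_0$, adaptive or not, makes at least $2^{n-c_1\sqrt n}$ queries; and
\item some $\eps_0$-far subset of $\F_2^n$ has no $0$-certificate of size less than $2^{n-c_1\sqrt n}$.
\end{enumerate}
\end{theorem}

Section~\ref{sec:tables} introduces a hard problem about tables. Section~\ref{sec:pack} packs a system of equations into one sumset, and Section~\ref{sec:system} expresses the table problem as such a system. Section~\ref{sec:finish} combines them.

\subsection{Shifted Code Tables}\label{sec:tables}

Let $r$ be the absolute constant from Proposition~\ref{prop:pack} below, applied to the family $\calE$ of Section~\ref{sec:system}. Let $J$ be the power of two with $\sqrt n\le J<2\sqrt n$, and put $\kappa:=J/128$. Choose $t\in\{J/8-1,J/8\}$ so that
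\[
m:=n-r-\log J-3J-t
\]
is odd. Put $I:=\F_2^{\log J}$ and $Z:=\F_2^m$.

Fix vectors $\alpha_j\in\F_2^t$, for $j\in I$, any $\kappa$ of which are linearly independent. Random vectors will do: the expected number of nonempty sets of at most $\kappa$ of them with zero sum is at most $2^{h(1/128)J-t}$, which is less than $1$ because $h(1/128)<0.07$. Let $H_j:=\{u\in\F_2^t:\ip{\alpha_j}{u}=0\}$, a hyperplane.

\begin{definition}
A \emph{table} is a function $b:I\times Z\to\F_2$. A \emph{secret} is a pair $(a,y)$, where $a=(a_j)_{j\in I}\in Z^I$ and $y:Z\to\F_2^t$. It defines the \emph{shifted code table}
\[
b_{a,y}(j,z):=\ip{\alpha_j}{y(z+a_j)}.
\]
A table is \emph{remote} if it differs from every shifted code table in more than a quarter of its entries.
\end{definition}

\begin{proposition}\label{prop:tables}
Let $q:=|Z|^{\kappa/(\kappa+1)}$, so that $q=2^{n-O(\sqrt n)}$.
\begin{enumerate}
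\item A uniformly random table is remote with probability $1-o(1)$.
\item Let $Q\subseteq I\times Z$ have size at most $q$, and let $\beta:Q\to\F_2$. For a uniformly random secret, $b_{a,y}$ agrees with $\beta$ on $Q$ with probability at least $0.99\cdot2^{-|Q|}$.
\end{enumerate}
\end{proposition}

\begin{proof}
There are at most $|Z|^J2^{J|Z|/8}$ secrets. By Hoeffding's inequality, a random table is within distance $1/4$ of a given one with probability at most $e^{-J|Z|/8}$. The product of these two numbers is $o(1)$, which proves item~1.

For item~2, group the entries $(j,z)\in Q$ by the value of $z+a_j$. Distinct entries of one group have distinct $j$. Any $\kappa+1$ entries with distinct $j$ fall into one group with probability $|Z|^{-\kappa}$. So some group has more than $\kappa$ entries with probability at most $q^{\kappa+1}|Z|^{-\kappa}/(\kappa+1)!\le0.01$.

Fix any $a$ for which this does not happen. Different groups read independent values of $y$, and within a group the vectors $\alpha_j$ are linearly independent. Hence the restriction of $b_{a,y}$ to $Q$ is uniformly distributed.
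\end{proof}

\subsection{Packing Several Equations into One Sumset}\label{sec:pack}

For a vector space $G$ over $\F_2$, a set $A\subseteq\F_2^r\times G$ and a \emph{position} $v\in\F_2^r$, write $A_v:=\{x\in G:(v,x)\in A\}$ for the fiber at $v$. A subset of $G$ is \emph{wide} if it contains an affine subspace of dimension $\lceil2\log\dim G\rceil$. A \emph{tuple} is a sequence $X=(X_0,\dots,X_{10})$ of nonempty subsets of $G$ with $X_0=\{0\}$.

\begin{proposition}\label{prop:pack}
Let $\calE$ be a family of two-element subsets of $\{0,\dots,10\}$ that omits at least one of them. There are constants $r$ and $\eps_0>0$, and distinct positions $p_{ij}\in\F_2^r$ for $ij\in\calE$, such that the following holds whenever $\dim G$ is large enough. To each tuple $X$ one can assign a sumset $\Sigma(X)\subseteq\F_2^r\times G$ so that:
\begin{enumerate}
\item The fiber of $\Sigma(X)$ at $p_{ij}$ is $X_i+X_j$.
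\item Suppose that for each $i$, the sets $X_i$ and $\widetilde X_i$ are equal or are both wide. Then $\Sigma(X)$ and $\Sigma(\widetilde X)$ agree at all positions other than the $p_{ij}$.
\item Suppose that $S$ agrees with some $\Sigma(X)$ at all positions other than the $p_{ij}$, and that $S$ is within distance $\eps_0$ of a sumset. Then there are sets $X'_0=\{0\},X'_1,\dots,X'_{10}\subseteq G$ with
\[
\dist(X'_i+X'_j,\ S_{p_{ij}})\le1/200\qquad\text{for all }ij\in\calE.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Positions.} Let $v_1,\dots,v_{10}$, together with one vector $w_{ij}$ for each pair $ij\notin\calE$, be a basis of a space $\F_2^s$. Put $v_0:=0$. The vectors $w_{ij}$ and $w_{ij}+v_i+v_j$ are called \emph{masks}. Let $V_0\subseteq\F_2^s$ consist of $v_0,\dots,v_{10}$ and the masks.

Put $\ell:=20\cdot2^s$ and $r:=s+\ell$. Write $\F_2^r=\F_2^s\times\F_2^\ell$, and let $g_1,\dots,g_\ell$ be the unit vectors of the second factor. Define
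\[
V:=V_0\cup\{g_1,\dots,g_\ell\},\qquad p_{ij}:=v_i+v_j.
\]
By linear independence, for $ij\in\calE$ the only way to write $p_{ij}$ as a sum of two elements of $V$ is $v_i+v_j$. Likewise, the only way to write $g_k$ is $v_0+g_k$. Fix $0<\eta\le1/200$ with $2^rh(\eta)\le1$, and put $\eps_0:=2^{-r}\eta$.

\emph{Random fibers.} We fix sets $R_1,\dots,R_\ell\subseteq G$ with three properties.
\begin{enumerate}
\item[(a)] Each $R_k$ meets every wide set. Consequently $R_k+X=G$ for every wide $X\subseteq G$.
\item[(b)] Each $R_k$ has volume at least $1/3$, and $\Vol(R_k\cap(R_k+x))\le0.26$ for all $x\neq0$.
\item[(c)] If $A\subseteq\F_2^r\times G$ has $\dist((A+A)_{g_k},R_k)\le\eta$ for all $k$, then $\sum_vh(\Vol(A_v))>0.95\,\ell$.
\end{enumerate}
Independent uniformly random sets have these properties with probability $1-o(1)$. For (a), write $d=\dim G$. There are $2^{O(d\log d)}$ affine subspaces of dimension $\lceil2\log d\rceil$, and $R_k$ misses each with probability at most $2^{-d^2}$. For (b), use the Chernoff bound and a union bound over $x$; each of the $|G|/2$ cosets of $\{0,x\}$ lies inside $R_k$ independently with probability $1/4$.

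For (c), at most $(|G|+1)^{2^r}2^{0.95\ell|G|}$ sets $A$ have $\sum_vh(\Vol(A_v))\le0.95\,\ell$. Each of them satisfies the hypothesis of (c) for at most $2^{\ell h(\eta)|G|}\le2^{|G|}$ sequences $(R_k)$. As $\ell\ge40$, this excludes an $o(1)$ fraction of the $2^{\ell|G|}$ sequences.

\emph{The sumset.} Let $A(X)$ have fiber $X_i$ at $v_i$, fiber $G$ at each mask, fiber $R_k$ at $g_k$, and empty fibers elsewhere. Put $\Sigma(X):=A(X)+A(X)$. Item~1 follows from the unique representation of $p_{ij}$. Similarly $\Sigma(X)_{g_k}=R_k$, and the fibers of $\Sigma(X)$ outside $V+V$ are empty.

For item~2, consider the contribution of each pair of positions in $V$. A pair that includes a mask contributes $G$. A pair $g_k,g_{k'}$ contributes a fixed set. A pair $v_i,g_k$ contributes $X_i+R_k$, which equals $\widetilde X_i+R_k$ by the hypothesis and (a). A pair $v_i,v_j$ with $i=j$ or $ij\notin\calE$ contributes to a position that is also a sum of two masks, where the fiber is $G$ in any case. The remaining pairs contribute only to the positions $p_{ij}$.

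\emph{Locating an approximate solution.} For item~3, let $\dist(S,A+A)\le\eps_0$. Then each fiber of $A+A$ is within $\eta$ of the corresponding fiber of $S$. Call $v$ \emph{occupied} if $A_v\neq\emptyset$, and \emph{dense} if $\Vol(A_v)>\eta$. The fibers of $S$ outside $V+V$ are empty, so
\begin{equation}\label{eq:dense}
v\text{ dense and }v'\text{ occupied}\quad\Longrightarrow\quad v+v'\in V+V.
\end{equation}
We will also use the following description of $V+V$. If $(x,\gamma)\in V+V$, then $|\gamma|\le2$; if $|\gamma|=2$ then $x=0$; and if $|\gamma|=1$ then $x\in V_0$.

By (c), the number of dense positions is at least $0.95\,\ell-2^rh(\eta)\ge10\cdot2^s$. So there are five dense positions $(x,\gamma)$ with the same $x$ and the same parity of $|\gamma|$. By \eqref{eq:dense}, their second components are pairwise at Hamming distance exactly $2$.

Translate $A$ so that one of the five is $0$. The other four are then pairwise intersecting two-element subsets of $\{1,\dots,\ell\}$, and four such sets have a common element $k_0$. After a further translation by $g_{k_0}$, the five dense positions are five of the vectors $g_k$.

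Now let $(x,\gamma)$ be occupied. By \eqref{eq:dense} we have $|\gamma|\le3$, so one of the five dense $g_k$ lies outside the support of $\gamma$. Then $(x,\gamma+g_k)\in V+V$ and $|\gamma+g_k|=|\gamma|+1$. Hence either $|\gamma|=1$ and $x=0$, or $\gamma=0$ and $x\in V_0$. In other words, every occupied position lies in $V$.

\emph{The fiber at $v_0$ is a point.} We now know that $(A+A)_{g_k}=A_{v_0}+A_{g_k}$, and this set is within $\eta$ of $R_k$. In particular $A_{v_0}\ne\emptyset$, by (b). Suppose that $A_{v_0}$ contains two points $x\ne x'$. Then for every $k$,
\[
\Vol(A_{g_k})\le\Vol\big((R_k+x)\cap(R_k+x')\big)+2\eta\le0.28 .
\]
Since $h(0.28)<0.86$, we get $\sum_vh(\Vol(A_v))\le2^s+0.86\,\ell=0.91\,\ell$, which contradicts (c).

So $A_{v_0}$ is a single point, and after translating $A$ by an element of $G$ it is $\{0\}$. Put $X'_i:=A_{v_i}$. For $ij\in\calE$, the fiber of $A+A$ at $p_{ij}$ is $X'_i+X'_j$, which proves item~3.
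\end{proof}

\subsection{Equations for Shifted Code Tables}\label{sec:system}

From now on let
\[
G:=\Lambda\times\F_2^I\times\F_2^t\times Z,\qquad\text{where }\Lambda:=I\times\F_2^I\times\F_2^I,
\]
so that $\dim G=n-r$. We write a point of $G$ as $(\lambda,x,u,z)$ with $\lambda=(i,\sigma,\tau)$, and call $i$ its \emph{address}. In the definition of a subset of $G$, the letter $i$ always denotes the address of the point. Fix a nonzero element of $I$, and let $i'$ denote $i$ plus that element. Let $\varphi:\F_2^I\to I$ be the linear map with $\varphi(e_j)=j$, and let $T:=T_m\subseteq Z$ be the set from Fact~\ref{fact:quad}.

A table $b$ is displayed by the set
\[
M_b:=\{(\lambda,x,u,z):\ip{\alpha_{\varphi(x)}}{u}=b(\varphi(x),z)\}.
\]

\paragraph{The main sets.} For a secret $(a,y)$, define
\begin{align*}
B&:=\{(\lambda,x,u,z):\varphi(x)=0,\ u=y(z)\},\\
C&:=\{(0,e_j,u,a_j):j\in I,\ u\in H_j\},\\
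U&:=\{(\lambda,x,u,z):x_i=0,\text{ and }(x_{i'}=1\text{ or }z+a_i\in T)\},\\
W&:=\{(\lambda,x,u,z):\varphi(x)=0,\ u=0\},\\
P&:=\{(0,0,0,0),\ (0,0,0,e_m)\}.
\end{align*}
The set $B$ holds the messages and $C$ holds the shifts. The set $W$ will force $C$ to use much of each hyperplane $H_j$, while $U$ and $P$ will force it to use only one shift with each.

\paragraph{The fences.} Five more sets keep the main sets in place. Consider the proper affine subspaces
\[
L_1:=\{\varphi(x)=0\}\supseteq B,\qquad L_2:=W,\qquad L_3:=P,\qquad L_4:=\{\lambda=0,\ |x|\text{ odd}\}\supseteq C.
\]
For $k\le4$, choose a linear surjection from $G$ onto some $\F_2^d$ that has $L_k$ as a level set, and let $F_k$ be the preimage of $T_d$. Then $X+F_k=L_k+F_k$ for every nonempty $X\subseteq L_k$. By Fact~\ref{fact:quad},
\begin{equation}\label{eq:fence}
\Vol\big((\omega+F_k)\setminus(L_k+F_k)\big)\ge1/4\qquad\text{for all }\omega\notin L_k.
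\end{equation}
With $\sigma\tau$ denoting the coordinatewise product, the last fence is
\[
F_5:=\{(\lambda,x,u,z):\ip\sigma x=\ip\tau x=\ip{\sigma\tau}x=0\}.
\]
We claim that
\begin{equation}\label{eq:dictator}
\Vol\big((\omega+F_5)\setminus(C+F_5)\big)\ge1/32\qquad\text{for all }\omega=(0,x^*,u^*,z^*)\text{ with }|x^*|\ge2.
\end{equation}
Indeed, every point of $C+F_5$ satisfies $\ip\sigma x\ip\tau x=\ip{\sigma\tau}x$, because every unit vector $x$ does. On the other hand,
\[
\ip\sigma{x^*}\ip\tau{x^*}+\ip{\sigma\tau}{x^*}=\sum_{j\ne k}x^*_jx^*_k\,\sigma_j\tau_k
\]
is a nonzero bilinear form, so it equals $1$ for at least a quarter of the pairs $(\sigma,\tau)$. Among the points with such a pair $(\sigma,\tau)$, at least an eighth lie in $\omega+F_5$, and all of those violate the identity. This proves \eqref{eq:dictator}.

\paragraph{The system.} Let $X(a,y):=(\{0\},B,C,U,W,P,F_1,\dots,F_5)$. Let $\calE$ consist of the fourteen pairs that correspond to the sums
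\[
B+C,\quad W+C,\quad U+C,\quad U+P,
\]
\[
B+F_1,\quad W+F_2,\quad P+F_3,\quad C+F_4,\quad C+F_5,\quad\text{and}\quad\{0\}+F_k\ \ (1\le k\le5).
\]
We call the thirteen sums other than $B+C$ \emph{auxiliary}.

\begin{lemma}\label{lem:complete}
For every secret, $B+C=M_{b_{a,y}}$. The auxiliary sums do not depend on the secret. In particular,
\begin{align*}
W+C&=\{(\lambda,x,u,z):u\in H_{\varphi(x)}\},\\
U+C&=\{(\lambda,x,u,z):(x_i,x_{i'})\ne(1,0)\text{ or }z\in T\},\\
U+P&=\{(\lambda,x,u,z):x_i=0\}.
\end{align*}
\end{lemma}

\begin{proof}
To write $(\lambda,x,u,z)$ as an element of $B$ plus an element $(0,e_j,\cdot,a_j)$ of $C$, we must take $j=\varphi(x)$. It is then possible exactly when $u+y(z+a_j)\in H_j$. This gives the formula for $B+C$, and the case $y\equiv0$ gives the formula for $W+C$.

For $U+C$, call $(x_i,x_{i'})$ the \emph{pattern} of a point. The set $U$ contains every point of pattern $(0,1)$. By adding an element of $C$ with $j\notin\{i,i'\}$, with $j=i'$, or with $j=i$, we obtain every point of pattern $(0,1)$, $(0,0)$, or $(1,1)$, respectively. A point $(\lambda,x,u,z)$ of pattern $(1,0)$ can arise only with $j=i$, from a point of pattern $(0,0)$ and last coordinate $z+a_i$. That point lies in $U$ exactly when $z\in T$.

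The formula for $U+P$ holds because $T\cup(T+e_m)=Z$. The sum $C+F_5$ does not depend on $a$, because $F_5$ is invariant under shifts of $z$. Each remaining sum is $L_k+F_k$ or $F_k$.
\end{proof}

The next lemma is a robust converse. Its constants do not depend on $J$, and this is what keeps $\eps_0$ absolute.

\begin{lemma}\label{lem:sound}
Let $b$ be a table and let $\eta:=1/200$. Let $B',C',U',W',P',F'_1,\dots,F'_5\subseteq G$. Suppose that $\dist(B'+C',M_b)\le\eta$, and that each auxiliary sum formed from the primed sets is within $\eta$ of its unprimed value. Then $b$ is not remote.
\end{lemma}

\begin{proof}
\emph{Step 1: the sets are in place.} Let $X+F_k$ be one of the five sums of a main set and a fence. The equation for $\{0\}+F_k$ gives $\dist(F'_k,F_k)\le\eta$. So every $\omega\in X'$ satisfies
\[
\Vol\big((\omega+F_k)\setminus(X+F_k)\big)\le\eta+\Vol\big((X'+F'_k)\setminus(X+F_k)\big)\le2\eta<1/32.
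\]
By \eqref{eq:fence} we get $B'\subseteq L_1$, $W'\subseteq W$, $P'\subseteq P$ and $C'\subseteq L_4$. By \eqref{eq:dictator}, every element of $C'$ then has the form $(0,e_j,u,z)$. Let $H'_j$ and $Z_j$ be the sets of values of $u$ and of $z$, respectively, that occur in $C'$ together with $e_j$.

\emph{Step 2: most hyperplanes are present.} We have $W'+C'\subseteq W+C'=\{u\in H'_{\varphi(x)}\}$, and $\varphi(x)$ is uniform on $I$ when $x$ is uniform. Comparing with $W+C$, the average over $j$ of $\Vol(H_j\setminus H'_j)$ is at most $\eta$. Hence $\Vol(H_j\cap H'_j)\ge1/4$ for all but at most $4\eta J$ indices $j$.

\emph{Step 3: most shifts are unique.} Let $\Omega_i$ be the set of points with address $i$ and pattern $(0,0)$, so $|\Omega_i|=|G|/(4J)$. Let $\mu_i:=|\Omega_i\setminus(U'+P')|$, and let $\nu_i$ be the number of points of $(U'+C')\setminus(U+C)$ with address $i$. The sets $\Omega_i$ are disjoint subsets of $U+P$, so $\sum_i\mu_i\le\eta|G|$. Also $\sum_i\nu_i\le\eta|G|$.

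Since $P'\subseteq P$ and $\Omega_i+P=\Omega_i$,
\begin{equation}\label{eq:Ularge}
2\,|U'\cap\Omega_i|\ge|\Omega_i|-\mu_i.
\end{equation}
Suppose that $C'$ contains $\omega_1=(0,e_i,u_1,z_1)$ and $\omega_2=(0,e_i,u_2,z_2)$ with $z_1\neq z_2$. For $\omega=(\lambda,x,u,z)\in\Omega_i$, the points $\omega+\omega_1$ and $\omega+\omega_2$ have address $i$ and pattern $(1,0)$. Both lie in $U+C$ only if $z\in(T+z_1)\cap(T+z_2)$. By Fact~\ref{fact:quad}, this holds for at most a quarter of $\Omega_i$. Therefore
\begin{equation}\label{eq:Usmall}
|U'\cap\Omega_i|\le|\Omega_i|/4+2\nu_i.
\end{equation}
Together, \eqref{eq:Ularge} and \eqref{eq:Usmall} give $\mu_i/2+2\nu_i\ge|G|/(16J)$. Summing over $i$ shows that at most $40\eta J$ indices have $|Z_i|\ge2$.

Call $j$ \emph{good} if $\Vol(H_j\cap H'_j)\ge1/4$ and $|Z_j|\le1$. All but at most $44\eta J$ indices are good. For good $j$ the set $Z_j$ is nonempty, and we let $a^*_j$ be its only element. For other $j$ put $a^*_j:=0$.

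\emph{Step 4: decoding.} For $\xi=(\lambda,x,z)$ with $\varphi(x)=0$, put $B'_\xi:=\{u:(\lambda,x,u,z)\in B'\}$. The map
\[
(\xi,j)\longmapsto(\lambda,\ x+e_j,\ z+a^*_j)
\]
is a bijection onto $\Lambda\times\F_2^I\times Z$. Fix the image of $(\xi,j)$ and let the coordinate $u$ vary. If $j$ is good, then by Step~1 the resulting slices of $B'+C'$ and of $M_b$ are, respectively,
\[
B'_\xi+H'_j\qquad\text{and}\qquad\{u:\ip{\alpha_j}u=b(j,z+a^*_j)\}.
\]
Call $(\xi,j)$ \emph{faulty} if $j$ is not good, or if these two subsets of $\F_2^t$ are at distance at least $1/4$. By Markov's inequality, the fraction of faulty pairs is at most $44\eta+4\eta=48\eta$.

Suppose that $(\xi,j)$ is not faulty. Then $B'_\xi\neq\emptyset$, because the second slice has volume $1/2$. Moreover, every $u\in B'_\xi$ satisfies $\ip{\alpha_j}u=b(j,z+a^*_j)$. Otherwise the set $u+(H_j\cap H'_j)$, which has volume at least $1/4$, would lie inside the first slice and outside the second.

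Choose $u_\xi\in B'_\xi$ for each $\xi$, taking $u_\xi=0$ if $B'_\xi$ is empty. By averaging, fix $(\lambda,x)$ for which at most a $48\eta$ fraction of the pairs $(z,j)$ give a faulty pair. Put $y^*(z):=u_{(\lambda,x,z)}$. Then $b$ and $b_{a^*,y^*}$ differ in at most a $48\eta<1/4$ fraction of their entries.
\end{proof}

\subsection{Proof of the Main Theorem}\label{sec:finish}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Apply Proposition~\ref{prop:pack} to $\calE$ and $G$, and identify $\F_2^r\times G$ with $\F_2^n$. Let $p$ be the position of the sum $B+C$. For a table $b$, let $S(b)$ be the set obtained from $\Sigma(X(0,0))$ by replacing its fiber at $p$ with $M_b$. This map has three properties.

\begin{enumerate}
\item[(i)] \emph{Membership of a point in $S(b)$ depends on at most one entry of $b$.} This is immediate from the definition of $M_b$.

\item[(ii)] \emph{If $b=b_{a,y}$, then $S(b)$ is a sumset.} Only $B$, $C$ and $U$ depend on the secret. They contain affine subspaces of dimension $2J$, $t-1$ and $t$, respectively, so they are wide. By items~1 and~2 of Proposition~\ref{prop:pack} and by Lemma~\ref{lem:complete}, $S(b)=\Sigma(X(a,y))$.

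\item[(iii)] \emph{If $b$ is remote, then $S(b)$ is $\eps_0$-far.} This follows from item~3 of Proposition~\ref{prop:pack} and Lemma~\ref{lem:sound}.
\end{enumerate}

Let $q=2^{n-O(\sqrt n)}$ be as in Proposition~\ref{prop:tables}, and suppose that some tester makes at most $q$ queries. Run it on $S(b)$. By (i), each setting of its coins gives a decision tree that reads at most $q$ entries of $b$. By item~2 of Proposition~\ref{prop:tables}, the probability that a random shifted code table reaches a given leaf is at least $0.99$ times the probability that a uniform table does.

By (iii) and item~1 of that proposition, a uniform table is rejected with probability at least $2/3-o(1)$. So a random shifted code table is rejected with probability at least $0.66-o(1)>1/3$. This contradicts (ii), and proves the first part.

For the second part, fix a remote table $b$ and any set of at most $q$ points of $\F_2^n$. By (i), their membership in $S(b)$ depends on at most $q$ entries of $b$. By item~2 of Proposition~\ref{prop:tables}, some $b_{a,y}$ agrees with $b$ on those entries. The sumset $S(b_{a,y})$ then agrees with the $\eps_0$-far set $S(b)$ on all the chosen points, so they do not form a $0$-certificate.
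\end{proof}

\section{Conclusion and Future Work}

For small constant $\eps$, the exponent of sumset testing is now known, but the lower-order term is not. The fraction of the input that must be read lies between $2^{-O(\sqrt n)}$ and $n^{-1/2+o(1)}$. Our tester uses only independent samples, and adaptive queries might do considerably better.

Three other questions remain open here. Our tester has two-sided error, and we do not know whether every $\eps$-far set has a $0$-certificate of size $o(2^n)$. Our lower bound says nothing about moderate distances such as $\eps=0.01$. Finally, it would be interesting to find the complexity of sumset testing in cyclic groups, where Theorem~\ref{thm:removal} has no analogue with polynomial bounds.

\end{document}
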